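# Constant-time hashing that fools every mergeable sketch

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a tabulation hash function that can replace a fully random function in every sketch whose state does not depend on the order of its input. For sketches of $S\ge u^{\varepsilon}$ bits over a universe of $u$ keys, the distribution of the entire sketch changes by at most $u^{-\gamma}$ in total variation. Here $\varepsilon,\gamma>0$ are arbitrary constants. The function takes constant worst-case time and $S\operatorname{polylog}u$ bits. A variant takes $O(\log\log u)$ time and the optimal $O(S)$ bits. Constant time with near-linear space was previously known for particular kinds of statistics, while general methods needed polylogarithmic time. The results are unconditional.

## 1. Introduction

Sketches are usually analyzed with fully random hash functions, which are too large to store. Dahlgaard, Knudsen, Rotenberg and Thorup [1] state the general goal: efficient hash functions that give important algorithms the guarantees of full randomness. They achieved it for MinHash and distinct counting over a partition into bins, with constant time and space near-linear in the sketch size. We show that these resources suffice for all order-independent sketches.

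**Definition.** Let $X$ and $\Omega$ be finite sets. A function $f$ on $\Omega^X$, with arbitrary range, is an *$S$-sketch* if for every $Y\subseteq X$ there are at most $2^S$ distinct subfunctions $f(w_Y,\cdot)$ as $w_Y$ ranges over $\Omega^Y$.

Here the input stream is fixed, and the argument of $f$ is the hash function. Suppose an algorithm uses $S$ bits, consults only $h(x)$ when it processes key $x$, and ends in a state independent of the order of the stream. Its final state is an $S$-sketch, because the keys in $Y$ could be processed first. This covers linear sketches and all sketches with a commutative and associative merge.

Sizes add when sketches are considered jointly. We may therefore include sketches of several sets, and the hash values of fixed query keys.

We use the word RAM with $\Theta(\log u)$-bit words. Hash values have $O(\log u)$ bits.

**Theorem 1.** Fix $\varepsilon,\gamma>0$. Let $u$ be sufficiently large and let $u^\varepsilon\le S\le u$. There are explicit random hash functions $h$ on $[u]$ such that, for every $S$-sketch $f$ and a fully random function $h^*$,
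$$d_{\rm TV}\big(f(h),f(h^*)\big)\le u^{-\gamma},$$
with either of the following resource bounds:

- **(a)** $O(1)$ worst-case evaluation time and $O(S\log^7u)$ bits;
- **(b)** $O(\log\log u)$ worst-case evaluation time and $O(S)$ bits.

The construction depends on $f$ only through $S$. Smaller sketches are handled by increasing $S$, so (a) gives constant time and space $\tilde O(S)+u^\varepsilon$ for every $S$. Section 9 shows that constant time requires space $\Omega(S)+u^{\Omega(1)}$.

### Previous results

The table assumes $S\ge u^\varepsilon$.

| Method | Scope | Time | Bits |
|---|---|---|---|
| Mixed and tornado tabulation [1–4] | local uniformity and concentration | $O(1)$ | $\tilde O(S)$ |
| HashPRG [5], constant-time setting | analyses reducible to $O(\log u)$-bit tests | $O(1)$ | $u^\varepsilon$ |
| Nisan [6], as used by Indyk [7] | all sketches | $S^{\Omega(1)}$ | $O(S\log u)$ |
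| Nisan–Zuckerman [8] | all sketches | $S^{\Omega(1)}$ | $O(S)$ |
| Kapralov et al. [9] | all sketches | $(\log u)^{O(1/\varepsilon)}$ | $S\operatorname{polylog}u$ |
| **Theorem 1(a)** | all sketches | $O(1)$ | $O(S\log^7u)$ |
| **Theorem 1(b)** | all sketches | $O(\log\log u)$ | $O(S)$ |

The generator of [9] remains the tool used in recent work such as [10]. The generators in [6, 8, 9] also fool computations that have small space in only one prescribed order. Our proof uses order-independence, which is also the hypothesis of Indyk's reduction.

High independence does not give Theorem 1(a). Siegel [11] proved that $N$-wise independence with a constant number $t$ of probes needs $\Omega(N(u/N)^{1/t})$ cells. Generators built from $\Omega(S)$-wise independence, such as that of Forbes and Kelley [12], inherit this polynomial overhead at constant time.

Theorem 1 transfers every distributional statement about a sketch, up to additive error $u^{-\gamma}$. For HyperLogLog and one-permutation MinHash, [1] compares tail probabilities with those of a fully random experiment on a perturbed input. We obtain the whole distribution on the same input, and hence the guarantees of every estimator. The theorem applies equally to sketches in which all keys contribute, such as CountSketch with the refined analysis of Minton and Price [13].

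### Proof outline

Each stage of the hash function reduces the universe on which true randomness is needed by a factor $L\approx\sqrt S$. It divides the keys into $L$ classes. All classes share one random function on the smaller universe, and each class also has a private table.

We replace the classes one at a time, while those still truly random act as noise, as in [12]. A class can be replaced when its table is larger than the information that the noisy sketch retains about it (Section 6). This amount may be $S$ for some classes, and we do not know which.

The main step is to assign table sizes proportional to $1,\frac12,\dots,\frac1L$ at random. For every sketch, with high probability, some order of replacement makes every table large enough (Sections 4 and 5).

## 2. Notation

Put $\delta=u^{-\gamma-3}$ and $k=\lceil(\gamma+5)\log_2u\rceil$. All key sets below have size at most $u^2$, and $u^22^{-k}\le\delta$. Distances are in total variation. Implied constants may depend on $\varepsilon$ and $\gamma$.

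Let $\mathbb F$ be a field of characteristic two and order $p$, with $u^2\le p\le u^{O(1)}$, large enough to hold a hash value. Put $\rho=\ln p$.

For a random variable $W$ in a finite set $\mathcal W$, and another variable $V$, define the random variable
$$\Delta(W\mid V)=\ln\big(|\mathcal W|\,P(W\mid V)\big).$$
It is at most $\ln|\mathcal W|$. If $W$ is uniform, its mean is the mutual information $I(W;V)$. It obeys the chain rule
$$\Delta(W_1,W_2\mid V)=\Delta(W_1\mid V)+\Delta(W_2\mid V,W_1).$$
Each of the following fails with probability at most $e^{-t}$.

- **(D1)** $\Delta(W\mid V)\ge-t$. For uniform $W$, the probability bound also holds conditionally on $W$.
- **(D2)** $\Delta(W\mid V)\le\ln N+t$, if $W$ is uniform and $V$ takes at most $N$ values.
- **(D3)** $\Delta(W\mid V')\le\Delta(W\mid V)+t$, if $W\to V\to V'$ is a Markov chain.

These follow from Markov's inequality and the respective bounds $\mathbb Ee^{-\Delta}\le1$, $\mathbb Ee^{\Delta}\le N$ and $\mathbb E[P(W\mid V')/P(W\mid V)]\le1$.

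## 3. The hash function

Let $L=2^d$ be the largest power of two not exceeding $\sqrt S$. Write a key as $c=\lceil\log_Lu\rceil=O(1)$ characters $x_1,\dots,x_c\in[L]$. Extend $f$ to ignore the additional keys in $[L]^c$.

Fix a constant $D\ge8$ with $(u^{\varepsilon/10})^{1-D/4}\le\delta$, and put $q_s=1+(c-s)(2D+3)$. For $1\le j\le L$, let
$$b_j=\min\{2S,\ 960k^6S/j\},$$
and let $m_j$ be the least power of two that is at least $32b_j/\rho$. Then $\sqrt S\le m_j\le p$.

Choose the following independently and uniformly:

- a vector $z_0\in\mathbb F^{q_0}$;
- for each stage $s=1,\dots,c$, a bijection $\sigma_s:[L]\to\{1,\dots,L\}$;
- for each $s,j$, two tables $T_{s,j},T'_{s,j}$, each containing $m_j$ matrices in $\mathbb F^{q_s\times D}$.

Stage $s$ parses $z_{s-1}$ as
$$(\varphi,g,g',\lambda,\lambda',K)\in\mathbb F^3\times\mathbb F^D\times\mathbb F^D\times\mathbb F^{q_s}$$
and computes
$$j=\sigma_s\big(x_s\oplus(\varphi\bmod L)\big),\qquad
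z_s=K+T_{s,j}[g\bmod m_j]\,\lambda+T'_{s,j}[g'\bmod m_j]\,\lambda'.$$
Here "mod" extracts low-order bits. The output is $h(x)=z_c$, truncated if desired. The shift by $\varphi$ is borrowed from twisted tabulation [14], and the use of two large tables from Pagh and Pagh [15].

Field multiplication takes constant time: split the operands into $O(1)$ pieces of $\lfloor d/2\rfloor$ bits and tabulate the products of pieces. Evaluation therefore takes $O(1)$ time. The space is $O(\sum_jb_j)=O(S\log^7u)$ bits.

## 4. Leverage scores for arbitrary sketches

Fix an $S$-sketch $f$ on $\Omega^X$, where $|X|\le u^2$ and $r=\ln|\Omega|$ satisfies $1\le r=O(\log u)$. Let $w$ be uniform on $\Omega^X$, and write $M_Y=f(w_Y,\cdot)$. We use two facts:

- $M_Y$ takes at most $2^S$ values.
- For $Y\subseteq Y'$, the variable $M_{Y'}$ is a function of $M_Y$ and $w_{Y'\setminus Y}$.

Let $Y_t$ contain each element of $Y$ independently with probability $t$. Define
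$$\iota(x\mid N)=I(w_x;M_{N\cup\{x\}}),\qquad
\ell(x\mid Y)=\int_0^1\mathbb E\,\iota(x\mid Y_t)\,dt.$$
The scores $\ell$ play the role of matrix leverage scores in [16]. Put $\Lambda=kS$.

**Lemma 2.** The score $\ell(x\mid Y)$ lies in $[0,r]$ and is nonincreasing in $Y$. Moreover, $\sum_{x\in Y}\ell(x\mid Y)\le\Lambda$.

*Proof.* The range is immediate, and monotonicity is data processing. Independence of the coordinates gives
$$\sum_{x\in N}\iota(x\mid N)\le I(w_N;M_N)\le S.$$
Since $\iota(x\mid Y_t)$ does not depend on whether $x\in Y_t$, it follows that $\sum_{x\in Y}\mathbb E\,\iota(x\mid Y_t)\le S/t$. This sum is also at most $|X|S$. Integrating the smaller bound gives $S(1+\ln|X|)\le\Lambda$. ∎

Leverage scores are averages. The next lemma turns them into a bound with polynomially small failure probability.

**Lemma 3.** Let $A,R\subseteq X$ be disjoint. Suppose $\beta\ge r$ and $\sum_{x\in A}\ell(x\mid A\cup R)\le\beta$. Then
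$$\Pr\big[\Delta(w_A\mid M_{A\cup R})>6k^3\beta\big]=O(\delta).$$

*Proof.* Give every key an independent uniform time in $[0,1]$ and an independent uniform color in $\{1,\dots,k\}$. Order $A$ by time. Let $N_l(x)$ be the keys of color $l$ that lie in $R$ or precede $x$ in $A$.

If $x$ has time $t$, then $N_l(x)$ contains a $(t/k)$-sample of $(A\cup R)\setminus\{x\}$. Thus $\mathbb E\,\iota(x\mid N_l(x))\le k\,\ell(x\mid A\cup R)$. We can therefore fix an order and a coloring with
$$\sum_{x\in A}\frac1k\sum_{l=1}^k\iota(x\mid N_l(x))\le k\beta.\tag{1}$$

Build a balanced binary tree of intervals of $A$. For a node $B$ with first key $x$, put
$$V_{B,l}=M_{B\cup N_l(x)},\qquad J_{B,l}=\Delta(w_B\mid V_{B,l}).$$
Apply the chain rule from the last key of $B$ to the first, followed by data processing. This gives
$$\mathbb EJ_{B,l}\le\sum_{y\in B}\iota(y\mid N_l(y)).\tag{2}$$

Call $B$ *bad* if $\frac1k\sum_l\mathbb E[J_{B,l}\mid w_B]>k\beta$, and *good* otherwise. These conditional expectations are relative entropies, so they are nonnegative. By (1), (2) and Markov's inequality, the expected number of bad nodes at any one depth is at most one.

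Badness depends only on $w_B$, so these events are independent within a depth. The probability that a given depth has at least $k$ bad nodes is therefore at most $1/k!$.

Now condition on a value of $w_B$ for which $B$ is good. The variables $J_{B,1},\dots,J_{B,k}$ are independent, because they use disjoint colors. By (D1), the mean of the positive part of each exceeds its mean by at most one. Markov's inequality and the AM–GM inequality give
$$\Pr\big[\min_lJ_{B,l}>4k\beta\ \big|\ w_B\big]\le\Big(\frac{k\beta+1}{4k\beta}\Big)^k\le2^{-k}.$$

Write $V=M_{A\cup R}$, and let $w_{>B}$ be the values of the keys following $B$ in $A$. For every $l$,
$$w_B\to V_{B,l}\to(V,w_{>B})$$
is a Markov chain. Apply (D3) with $t=2k$ and take a union bound over nodes and colors. Except with probability $O(\delta)$, every depth has fewer than $k$ bad nodes, and every good node satisfies
$$\Delta(w_B\mid V,w_{>B})\le4k\beta+2k\le6k\beta.$$
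Every leaf satisfies this bound too, because $r\le\beta$.

Descend from the root, stopping at good nodes and at leaves. The tree has height at most $k$, so this partitions $A$ into at most $1+k(k-1)\le k^2$ intervals. The chain rule for $\Delta$ completes the proof. ∎

The scores change when keys are removed. The next lemma bounds them using one fixed weight function, simultaneously for all removals.

**Lemma 4.** There are weights $\pi:X\to[0,2r]$ of total at most $10\Lambda$ such that, for all $A\subseteq J\subseteq X$,
$$\sum_{x\in A}\ell\big(x\mid A\cup(X\setminus J)\big)\le\pi(J).\tag{3}$$

*Proof.* Put $n_0=\lceil4\Lambda/r\rceil$. If $|X|\le n_0$, take $\pi\equiv r$. Otherwise, by the minimax theorem, it suffices to satisfy (3) in expectation for each distribution on pairs $(A,J)$.

Let $p_x=\Pr[x\in J]$. Let $H$ contain the $n_0$ keys with largest $p_x$, and let $\alpha=\min_{x\in H}p_x$. Keys in $H$ contribute at most $r\sum_{x\in H}p_x$ to the expected left side. Let $E$ be the expected contribution of all other keys.

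If $\alpha=0$, then $E=0$. Otherwise draw $t=\lceil1/(2\alpha)\rceil$ independent pairs $(A_i,J_i)$, and put
$$Y=X\setminus\bigcup_i(J_i\setminus A_i).$$
Given the $i$th pair, a key $x\in A_i\setminus H$ avoids every other $J_{i'}$ with probability at least $1-(t-1)\alpha\ge1/2$. When it does, $x\in Y$, and monotonicity gives
$$\ell(x\mid A_i\cup(X\setminus J_i))\le\ell(x\mid Y).$$
No key is counted for two indices $i$. Lemma 2 thus gives $tE/2\le\Lambda$, so
$$E\le4\alpha\Lambda\le r\sum_{x\in H}p_x.$$
The weights $\pi=2r\mathbf 1_H$ suffice, and their total is at most $10\Lambda$. ∎

## 5. Harmonic budgets suffice

Consider nonnegative costs $\kappa(a\mid R)$, for $a\in[L]$ and $R\subseteq[L]$. Assume they are nonincreasing in $R$ and vanish for $a\in R$.

**Lemma 5.** Suppose that, for all $A\subseteq J\subseteq[L]$,
$$\sum_{a\in A}\kappa\big(a\mid(A\cup J^c)\setminus\{a\}\big)\le\Gamma|J|/L.\tag{4}$$
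Let $\sigma:[L]\to\{1,\dots,L\}$ be a uniform bijection. With probability at least $1-L2^{-k}$, there is an ordering $a_1,\dots,a_L$ such that
$$\kappa(a_t\mid\{a_1,\dots,a_{t-1}\})\le8k^2\Gamma/\sigma(a_t)\qquad\text{for all }t.$$

*Proof.* Put $\tau=4k\Gamma$. We grow a set $R$, initially empty. An element $a$ may be added whenever $\kappa(a\mid R)\le2k\tau/\sigma(a)$.

Generate $\sigma$ as the order of first appearance in an infinite sequence of independent uniform elements of $[L]$. Cut the beginning of this sequence into $k$ segments of length $1$, then $k$ of length $2$, and so on through length $2^{d-1}$.

An element in a segment of length $2^j$ has $\sigma(a)\le k2^{j+1}$, so it may be added once its cost is at most $\tau/2^j$. Any element may be added once its cost is at most $\tau/L$.

We perform $k$ sweeps, each using one fresh segment of every length. It suffices to show that each sweep halves the number of missing elements in expectation.

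Condition on the earlier sweeps. Let $R_0$ be the current set, and put $J=P_0=R_0^c$. For $j=0,\dots,d-1$, let $Q_j$ be the elements in this sweep's segment of length $2^j$. Define
$$R_{j+1}=R_j\cup(P_j\cap Q_j),\qquad
P_{j+1}=\{a\in P_j:\kappa(a\mid R_{j+1})\le\tau/2^{j+1}\}.$$
By (4), every $a\in P_0$ has cost at most $\Gamma\le\tau$. Hence all these additions are allowed. At the end of the sweep we add all of $P_d$.

We bound the loss from $P_j$ to $P_{j+1}$ by the usual backward analysis of sampling, as in [16]. Condition on $P_j,R_j$, and append one more independent uniform element to the segment. For each of these $2^j+1$ samples that lies in $P_j$, consider its cost given $R_j$ and the other samples in $P_j$.

Repeated elements cost zero. Apply (4), taking for $A$ the union of $R_j\cap J$ and the samples in $P_j$. It shows that the total of these costs is at most $\Gamma|J|/L$. By exchangeability of the samples,
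$$\frac1L\,\mathbb E\sum_{a\in P_j}\kappa(a\mid R_{j+1})\le\frac{\Gamma|J|}{L(2^j+1)}.$$
Markov's inequality now gives
$$\mathbb E|P_j\setminus P_{j+1}|\le2\Gamma|J|/\tau=|J|/(2k).$$
Since $d\le k$, at most $|J|/2$ elements remain missing in expectation. ∎

## 6. Two lookups repair a bounded deficiency

Let $Y$ be finite. Let $\theta=(g_y,g'_y,\lambda_y,\lambda'_y)_{y\in Y}$ have independent uniform entries in $[m]^2\times(\mathbb F^D)^2$. Let $\mathbf T=(T,T')$ be two tables of $m$ independent uniform $q\times D$ matrices, where $q=O(1)$. Define
$$C_\theta(\mathbf T)_y=T[g_y]\lambda_y+T'[g'_y]\lambda'_y.$$
The following is a local form of Wyner's soft covering lemma [17].

**Lemma 6.** Suppose $b\ge2k$ and $\max\{32b/\rho,\,u^{\varepsilon/10}\}\le m\le p$. Let $W$ take values in $(\mathbb F^q)^Y$, and let $(W,V)$, $\theta$ and $\mathbf T$ be independent. If $\Pr[\Delta(W\mid V)>b]=O(\delta)$, then
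$$(\theta,V,W+C_\theta(\mathbf T))$$
is within $O(\delta)$ of $(\theta,V,U)$, where $U$ is independent and uniform.

*Proof.* Put $B=2b$, and split $W$ into $W^1,\dots,W^q\in\mathbb F^Y$. The chain rule and (D1) give
$$\Delta(W^i\mid V,W^{<i})\le b+2k\le B$$
except with probability $O(\delta)$. Different matrix rows are independent. We can therefore replace the outputs by uniform ones in the order $i=q,\dots,1$, including $W^{<i}$ in the side information. It suffices to treat $q=1$ with threshold $B$.

*Typical points.* Condition on $V$, let $\mu$ be the law of $W$, and order $Y$. Put $n=|Y|$ and
$$i_y(w)=\ln\big(p\,\mu(w_y\mid w_{<y})\big)\le\rho.$$
Call $w$ *typical* if
$$\sum_yi_y\le B\qquad\text{and}\qquad\sum_y\ln\cosh(i_y/2)\le B.$$
The first sum is $\Delta(W\mid V)$. For the second, note that
$$e^{-i_y/2}\cosh(i_y/2)=(1+e^{-i_y})/2$$
has conditional mean at most one given $w_{<y}$. The product of these factors thus exceeds $e^{B/2}$ with probability at most $e^{-B/2}$. Averaged over $V$, the point $W$ is typical except with probability $O(\delta)$.

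*Good addresses.* For a subset $C$ of the $2m$ table cells, let $Y_C$ be the set of $y$ whose two cells both lie in $C$. Call $w$ *good* for the addresses $(g,g')$ if it is typical and
$$\sum_{y\in Y_C}i_y(w)\le D\rho|C|/2\qquad\text{whenever }1\le|C|\le B/\rho.\tag{5}$$

Fix a typical $w$ and a set $C$ of size $j\le B/\rho\le m/16$. Put $t=\ln(m/j)/\rho\le1$. For every $z\le\rho$,
$$e^{tz}-1-tz\le\frac m{j\rho}\min\{z^2,|z|\}\le\frac{9m}{j\rho}\ln\cosh(z/2).$$
Indeed, the left side is at most $tz^2$ for $|z|\le1$, and at most $t|z|$ for $z<-1$. For $1<z\le\rho$, convexity bounds it by $(z/\rho)e^{t\rho}$. Consequently,
$$\sum_y(e^{ti_y}-1)\le\frac{10Bm}{j\rho}\le\frac{m^2}j.$$

The events $y\in Y_C$ are independent and have a common probability of at most $(j/m)^2$. Hence $\mathbb E\exp(t\sum_{y\in Y_C}i_y)\le e^j$, and (5) fails for $C$ with probability at most $e^j(j/m)^{Dj/2}$. Summing over $C$, a typical $w$ fails to be good with probability at most
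$$\sum_{1\le j\le m/16}\Big(\frac{2em}j\Big)^je^j\Big(\frac jm\Big)^{Dj/2}
\le\sum_{1\le j\le m/16}\Big(\frac jm\Big)^{(D/2-2)j}
\le m^{3-D/2}\le\delta.$$

*Marginals.* Fix the addresses, and let $\mu'$ be $\mu$ restricted to good points, without renormalizing. For every $C$ and every assignment $z$ to $Y_C$,
$$\mu'(w_{Y_C}=z)\le p^{D|C|/2-|Y_C|}.\tag{6}$$
If $|C|>B/\rho$, this follows from $\mu'(w)\le e^Bp^{-n}$. Otherwise, (5) gives
$$\mu'(w)\le p^{D|C|/2-|Y_C|}\prod_{y\notin Y_C}\mu(w_y\mid w_{<y}).$$
With $w_{Y_C}$ fixed, the product sums to at most one over the remaining coordinates. This last argument comes from the sampling lemmas of [8, 18].

*Collisions.* Let $\alpha$ be the mass of $\mu'$. For fixed $\theta$, let $\nu$ be the convolution of $\mu'$ with the law of $C_\theta(\mathbf T)$.

The difference of two independent copies of $\mathbf T$ has zero set exactly $C$ with probability at most $p^{-D|C|}$. Given such a difference, random multipliers $\lambda,\lambda'$ map it to a uniform vector vanishing on $Y_C$. Thus (6) gives
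$$\mathbb E_{\lambda,\lambda'}\,p^n\|\nu\|_2^2
\le\alpha^2+\sum_{C\ne\emptyset}p^{-D|C|/2}
\le\alpha^2+4mp^{-D/2}.$$
By Cauchy–Schwarz, the expected $\ell_1$ distance from $\nu$ to $\alpha$ times the uniform law is at most $2(mp^{-D/2})^{1/2}\le2\delta$. The discarded mass $1-\alpha$ has expectation $O(\delta)$. ∎

## 7. Proof of Theorem 1(a)

**Lemma 7.** Put $Y=[L]^{s-1}$ and $X=Y\times[L]$. Let $z:Y\to\mathbb F^{q_{s-1}}$ be fully random. Let $w(y,i)$ be the output of stage $s$ on state $z(y)$ and character $i$. For every $S$-sketch $f$ on $(\mathbb F^{q_s})^X$, the law of $f(w)$ is within $O(L\delta)$ of its law on a fully random input.

*Proof.* Write $z(y)=(\varphi_y,\theta_y,K_y)$, where $\theta_y=(g_y,g'_y,\lambda_y,\lambda'_y)$, and write $\sigma=\sigma_s$. Partition $X$ into classes
$$X_a=\{(y,a\oplus(\varphi_y\bmod L)):y\in Y\},\qquad a\in[L].$$
Each class has one key for each $y$. Write $X_R=\bigcup_{a\in R}X_a$.

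*Choosing the order.* Take $\pi$ from Lemma 4. Each $\pi(X_a)$ is a sum of independent variables in $[0,2r]$, with mean at most $10\Lambda/L$. Since $\Lambda/(rL)=\Omega(\sqrt S)$, Chernoff's bound gives $\pi(X_a)\le20\Lambda/L$ for all $a$, except with probability $O(\delta)$. Fix such a $\varphi$.

For $a\notin R$, define
$$\kappa(a\mid R)=\sum_{x\in X_a}\ell(x\mid X_a\cup X_R).$$
Inequality (3), applied to $X_A\subseteq X_J$, gives (4) with $\Gamma=20\Lambda$. By Lemma 5, except with probability $\delta$ over $\sigma$, there is an ordering $a_1,\dots,a_L$ in which each $a_t$ costs at most $160k^3S/\sigma(a_t)$. Fix $\sigma$ and this ordering.

Put $V_t=M_{X_{a_1}\cup\dots\cup X_{a_t}}$. When these $t$ classes have fully random values, Lemma 3 and (D2) give
$$\Pr\big[\Delta(w_{X_{a_t}}\mid V_t)>b_{\sigma(a_t)}\big]=O(\delta).\tag{7}$$

*Replacing the classes.* The real values on $X_a$ are $K+C_\theta(\mathbf T_{\sigma(a)})$, where $\mathbf T_j=(T_{s,j},T'_{s,j})$ and addresses are reduced modulo $m_{\sigma(a)}$. Let $H_t$ be the experiment in which classes $a_1,\dots,a_t$ instead get fresh uniform values. Thus $H_0$ is real and $H_L$ is fully random.

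Compare $H_{t-1}$ and $H_t$. Let $W$ be the values on $X_{a_t}$. Since $K$ is uniform, in both experiments $(W,V_t)$ has its fully random law and is independent of $\theta$ and all tables. In $H_t$, the vector $K$ is independent and uniform. In $H_{t-1}$,
$$K=W+C_\theta(\mathbf T_{\sigma(a_t)}).$$
By (7) and Lemma 6, the two laws of $(\theta,V_t,K)$ are within $O(\delta)$. The unused address bits are independent and do not affect this bound.

The values on all later classes are determined by $\theta$, $K$ and their own independent tables. Together with $V_t$, they determine $f$. The laws of $f$ in consecutive hybrids are therefore within $O(\delta)$. Summing over $t$ proves the lemma. ∎

Let $h_s$ be obtained by assigning fully random states $z_s$ to the prefixes in $[L]^s$ and running stages $s+1,\dots,c$. Then $h_0=h$, and $h_c$ is fully random.

Fix all stages after $s$. The states of a set of prefixes determine the hash values of all keys extending them. Hence $f(h_s)$ is an $S$-sketch as a function of these states. Lemma 7 gives
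$$d_{\rm TV}\big(f(h_{s-1}),f(h_s)\big)=O(L\delta).$$
The total error is $O(cL\delta)\le u^{-\gamma}$. ∎

## 8. Optimal space: proof of Theorem 1(b)

It remains to compress the tables by a polylogarithmic factor. We follow Nisan and Zuckerman [8], using an extractor designed for this small stretch. We need the standard decomposition into dense sources [19].

**Lemma 8.** Let $0<\eta<1$, and let a subprobability measure on $\Omega^m$ have point masses at most $e^B|\Omega|^{-m}$. Apart from mass $e^{-k}$, it is a mixture of distributions with the following property. There is a set $\Pi$ of at most $(B+k)/(\eta\ln|\Omega|)$ coordinates such that every assignment to any set $C$ disjoint from $\Pi$ has probability at most $|\Omega|^{-(1-\eta)|C|}$.

*Proof.* While the remaining mass exceeds $e^{-k}$, normalize it. Choose a maximal $\Pi$ having an assignment of probability at least $|\Omega|^{-(1-\eta)|\Pi|}$, and split off the event that this assignment occurs. Maximality gives the stated property. The assignment has probability at most $e^{B+k}|\Omega|^{-|\Pi|}$, which bounds $|\Pi|$. ∎

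**Lemma 9.** Let $S\le S'=O(S)$ and $2\le P\le(\log u)^{O(1)}$ be integers. There is a generator stored in $O(S)$ bits that outputs at least $PS$ bits as a sequence of elements of $\mathbb F$. Each element is computable in $O(\log P)$ time. The generator changes the final state of any one-pass program with $S'$ bits of memory by $O(u^2\delta)$ in total variation.

*Proof.* Put
$$\eta=1/100,\quad n=\lceil S^{1/8}\rceil,\quad m=k^2n,\quad t=\lceil\log_2P\rceil+7,\quad b=2n\rho/P.$$
Store a uniform array $G$ of $N=\lceil3S'/(\eta^2n\rho)\rceil$ rows in $\mathbb F^n$. This takes $O(S)$ bits.

The output consists of groups of $tP$ blocks, each block lying in $\mathbb F^n$. All the following choices are independent and uniform.

- Each group stores addresses $a(y,l)\in[m]$ and multipliers $\alpha(y,l)\in\mathbb F$, for $y\in[n]$ and $l\in[t]$. It also stores a seed $\theta$ for Lemma 6, with $Y=[n]$, $q=1$ and table size $\lceil64n/P\rceil$.
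- Each block stores $k^2$ row indices and its own table pair $\mathbf T$.

Let $Z\in\mathbb F^m$ be the concatenation of a block's rows. The block's output is
$$W+C_\theta(\mathbf T),\qquad\text{where}\quad W_y=\sum_l\alpha(y,l)Z_{a(y,l)}.$$
An element takes $O(t)$ time. A group stores $O(tn)$ words and outputs $tPn$ field elements. The total space is therefore $O(S)$ bits.

Fix a block. Let $V$ contain the program's state at the start of its group and the vectors $Z$ of earlier blocks in that group. Then $(G,V)$ is independent of this group's $(a,\alpha,\theta)$ and this block's own choices. Also, $V$ has at most $2^{S'}p^{tPm}\le e^{2S'}$ values. Below we discard a constant number of events of probability $O(\delta)$.

Condition on $V$. By (D2) and Lemma 8 applied to rows, we may condition further on a component with at most $\eta N$ exceptional rows. Each sampled row is exceptional or repeated with conditional probability at most $2\eta$. By Chernoff's bound, we may fix row indices that include at least $(1-3\eta)k^2$ distinct nonexceptional rows. Every value of $Z$ then has probability at most $p^{-(1-4\eta)m}$.

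Apply Lemma 8 again, now to the field elements of $Z$, with parameter $1/2$. We may condition on a component with an exceptional set $\Pi$ of size at most $8\eta m+2k/\rho\le m/8$. Every assignment to $j$ other coordinates has probability at most $p^{-j/2}$.

Expose the addresses in order. Call an address *fresh* if it avoids $\Pi$ and all earlier addresses. Each fails to be fresh with conditional probability at most $1/8+tn/m\le1/4$. Call $y$ *weak* if it has fewer than four fresh addresses. Given all earlier addresses, this has probability at most $2^t4^{3-t}\le1/(2P)$. By Chernoff's bound, we may fix addresses with at most $n/P$ weak indices.

Take two independent copies of $Z$, and let $I$ be the set of $y$ at all of whose addresses they agree. Any given $j$ nonweak indices all lie in $I$ with probability at most $p^{-2j}$. Using the same random multipliers for both copies, their vectors $W$ coincide with probability $p^{|I|-n}$. Under the current conditioning, therefore,
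$$\mathbb E\,e^{\Delta(W\mid\alpha)}=\mathbb E\,p^{|I|}\le p^{n/P}(1+1/p)^n\le3p^{n/P}.$$
Thus $\Delta(W\mid\alpha)\le b$ except with probability $O(\delta)$.

Lemma 6 now shows that the block is $O(\delta)$-close to independent and uniform, jointly with $(V,a,\alpha,\theta)$. Earlier blocks in the group are functions of these variables and independent tables. By induction over blocks, the group's output is within $O(tP\delta)$ of independent and uniform, jointly with the state at its start. A hybrid over groups proves the claim, since there are at most $u^2$ blocks. ∎

Now fix all the randomness of our hash function except the tables $T_{s,j},T'_{s,j}$ of one stage $s$. Each hash value depends on just one pair $\mathbf T_j$, and its index $j$ is fixed. Each pair has $O(S)$ bits, because $b_j\le2S$.

A one-pass program can compute $f(h)$ from these tables in $O(S)$ bits. It buffers the current pair and maintains the subfunction $M_Y$ for the keys whose pairs have already been read. Lemma 9 therefore applies with $P=O(\log^7u)$.

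Replace the tables of each stage, in turn, by an independent copy of this generator. The added error is $O(cu^2\delta)=O(u^{-\gamma-1})$. The permutations, table offsets and multiplication tables take $O(L\log u)=O(S)$ bits. An evaluation requests $O(1)$ generated elements, so it takes $O(\log\log u)$ time. ∎

## 9. Optimality and remaining questions

Space $\Omega(S)$ is necessary, since a sketch can record one hash bit from each of $S$ keys.

Space $u^{\Omega(1)}$ is necessary for constant time and polynomially small error. Suppose a hash function makes $t$ adaptive probes into $m$ cells. Let cells and hash values have $w\ge\log_2u$ bits, and suppose $S\ge(t+1)w$.

Choose $t+1$ independent uniform keys. By convexity, they all follow the same probe sequence with probability at least $m^{-t^2}$. Their hash values then lie in a set of at most $2^{tw}$ tuples determined by the keys. For distinct keys, fully random values lie in this set with probability at most $2^{-w}$. Hence error $u^{-\gamma}$ requires
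$$m^{-t^2}\le u^{-\gamma}+2^{-w}+(t+1)^2/u.$$

Theorem 1(a) is thus optimal up to its polylogarithmic space factor and the dependence of its constant time on $\varepsilon$ and $\gamma$. We leave open whether $O(1)$ time and $O(S)$ bits can be achieved together, and whether mixed or tornado tabulation itself fools all sketches. Our constants have not been optimized for practical use.
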